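\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}

\begin{document}

\title[Abelian automorphism groups of threefolds]{Abelian automorphism groups of threefolds with large geometric genus}
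\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an abelian group of birational automorphisms of a minimal threefold of general type with large geometric genus has order at most $\frac{1225}{4}K^3+\frac{3675}{2}$. We obtain the corresponding bound for cyclic groups and determine the threefolds attaining either bound. This answers a question of Hu and Liu.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, the ground field is $\CC$. Our aim is to find the sharp upper bound for abelian groups acting on a threefold of general type with large geometric genus.

Let $X$ be a minimal threefold of general type; that is, $X$ is projective with $\QQ$-factorial terminal singularities, and $K_X$ is nef and big. The group $\Bir(X)$ is finite, and
\[
 p_g(X)=\dim H^0(X,K_X),\qquad \vol(X)=K_X^3
\]
are birational invariants.

It is a classical problem to bound the abelian subgroups $G\subset\Bir(X)$ in terms of the volume. For curves of genus $g\ge2$, the sharp bound $4g+4$ is due to Maclachlan \cite{Mac65}. For minimal surfaces $S$ of general type, Xiao \cite{Xia90} found a linear bound. L\"u--Tan \cite[Theorem~A]{LT25} proved the sharp inequality
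\begin{equation}\label{eq:LT}
 |G|\le\frac{25}{2}K_S^2+100\qquad\text{if }p_g(S)>6,
\end{equation}
which Chen \cite{Che94} had obtained for fibrations of genus two. Linear bounds exist in every dimension \cite{Xia96,HMX13}, but these results do not give optimal constants.

Hu--Liu \cite[Theorem~1.1]{HL} recently found the sharp abelian and cyclic bounds for threefolds on the Noether line $K_X^3=\frac43p_g(X)-\frac{10}3$. For arbitrary threefolds they gave an explicit but very large constant. They asked whether their sharp bounds hold for all minimal threefolds of general type with sufficiently large geometric genus \cite[Question~1.2]{HL}. We show that they do.

\begin{theorem}\label{thm:main}
Let $X$ be a minimal threefold of general type with $p_g(X)>10^{20}$, and let $G\subset\Bir(X)$ be abelian. Then
\begin{equation}\label{eq:abelian}
 |G|\le\frac{1225}{4}K_X^3+\frac{3675}{2}.
\end{equation}
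If $G$ is cyclic, then
\begin{equation}\label{eq:cyclic}
 |G|\le\frac{1225}{4}K_X^3+\frac{3535}{2}.
\end{equation}
\end{theorem}

No condition is imposed on the Cartier index of $K_X$. Both bounds are attained with arbitrarily large $p_g$ by the threefolds of Hu--Liu; see Example~\ref{ex:HL}. We have not tried to optimize the number $10^{20}$.

The proof starts, as in \cite{Xia90}, from semi-invariant pluricanonical sections. Their logarithmic derivatives are invariant. The logarithmic Gauss map then bounds $|G|$ in terms of the degree of the union of their divisors. This reduces the theorem to a statement about fibrations, where Riemann--Roch supplies divisors of small degree.

\begin{proposition}\label{prop:relative}
Let $f:X\to\PP^1$ be a fibration of a smooth projective threefold of general type with $p_g(X)>0$. Let $G$ be an abelian group of automorphisms of $f$ which acts on the base through a cyclic group. Then
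\[
 |G|\le\frac{1225}{4}\vol(K_{X/\PP^1}).
\]
If $|G|>306\vol(K_{X/\PP^1})$, then $X$ is birational over $\PP^1$ to
\begin{equation}\label{eq:extremal}
 z^2=y^5+u^7+h(t),\qquad h\in\CC[t].
\end{equation}
\end{proposition}

The same argument describes the threefolds on or near the two bounds.

\begin{theorem}\label{thm:equality}
Let $X$ and $G$ be as in Theorem~\ref{thm:main}. If $|G|>306.2\,K_X^3$, then $X$ is birational to a hypersurface \eqref{eq:extremal}. Moreover:
\begin{enumerate}
\item some abelian $G$ attains \eqref{eq:abelian} if and only if one can take $h=t^{70r}-1$ for an integer $r$;
\item some cyclic $G$ attains \eqref{eq:cyclic} if and only if one can take $h=t^{70r-1}-1$ for an integer $r$.
\end{enumerate}
In particular, equality forces $X$ to lie on the Noether line.
\end{theorem}

Section~\ref{sec:prelim} collects the known results that we need. Section~\ref{sec:log} compares logarithmic volumes with $|G|$, and Section~\ref{sec:reduction} produces the fibration. Proposition~\ref{prop:relative} is proved in Sections~\ref{sec:general} and~\ref{sec:12}. The two theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains the examples.

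\section{Preliminaries}\label{sec:prelim}

The letter $G$ always denotes a finite abelian group acting faithfully by birational maps. A function or section is \emph{semi-invariant} if it is an eigenvector for $G$. Fibrations have connected fibers. We fix
\[
 \ell=10^4.
\]

A $(k,p)$-surface is a surface of general type whose minimal model has $K^2=k$ and $p_g=p$. Let $F$ be a minimal surface of general type with $p_g(F)>0$. Then $K_F^2\ge2p_g(F)-4$, and $K_F^2\ge2p_g(F)$ if $F$ is irregular \cite{Deb82}. The system $|2K_F|$ has no base points \cite{Cil97}. The system $|3K_F|$ is birational unless $F$ is a $(1,2)$-surface or a $(2,3)$-surface. The canonical models in these two cases are
\[
 z^2=\Psi_{10}(x_0,x_1,y)\ \text{ in }\PP(1,1,2,5),\qquad
 z^2=\Psi_8(x_0,x_1,x_2)\ \text{ in }\PP(1,1,1,4),
\]
and $y^5$ occurs in $\Psi_{10}$; see \cite[Chapter~VII]{BHPV04}.

Let $f:X\to B$ be a relatively minimal fibration of a threefold over a curve, with general fiber $F$ of general type. Then $K_{X/B}$ is nef \cite{Ohn92}, and the bundles $f_*\OO(mK_{X/B})$, $m\ge1$, are nef \cite{Vie83}.

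For a fibration $X\to Z$ of smooth projective varieties whose general fiber $S$ is of general type, $K_{X/Z}$ is pseudo-effective \cite{Vie83}. Kawamata's product formula \cite{Kaw07} states that
\begin{equation}\label{eq:kawamata}
 \vol(X)\ge\binom{\dim X}{\dim Z}\vol(Z)\vol(S).
\end{equation}
On a threefold, the Hodge index inequalities give
\begin{equation}\label{eq:hodge}
 \vol(M)\,(L^3)^2\le(L^2\cdot M)^3
\end{equation}
for $L$ nef and $M$ big.

Finally, a lattice polygon without interior lattice points is twice a unimodular triangle, or lies between two adjacent parallel lattice lines \cite{Rab89}. In the second case we say that it has \emph{two rows}.

\section{Logarithmic volumes and semi-invariant functions}\label{sec:log}

\subsection{The logarithmic Gauss map}

Let $\Gamma\subset\CC(X)^*/\CC^*$ be a subgroup with a finite basis $u_1,\dots,u_j$. Let $W\subset(\CC^*)^j$ be the closure of the image of $X$, and put $w=\dim W$. Choose a smooth model on which every $u_i$ is a morphism to $\PP^1$ and the union $D$ of their zeros and poles has simple normal crossings. Set
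\[
 v(X,\Gamma)=\vol(K_X+D).
\]
Let $Y$ be any $\QQ$-factorial model, and let $D_Y$ be a reduced divisor containing the zeros and poles on $Y$. Pushing sections forward gives $v(X,\Gamma)\le\vol(K_Y+D_Y)$.

\begin{lemma}\label{lem:product}
Let $\pi:X\to Z$ be a fibration with general fiber $S$, and let $\Gamma_Z\subset\Gamma$ consist of functions on $Z$. Then
\[
 v(X,\Gamma)\ge\binom{\dim X}{\dim Z}v(Z,\Gamma_Z)\,v(S,\Gamma|_S).
\]
If $S$ is of general type, then $K_X+D-\pi^*(K_Z+D_Z)$ is pseudo-effective.
\end{lemma}

\begin{proof}
Let $\rho:X_p\to X$ be a smooth model of the extension obtained by adjoining all $u_i^{1/p}$. Put $A=\sum u_i^*(0+\infty)$. The reduced preimage of $D$ is at most $\rho^*A/p$. Hence the logarithmic ramification formula gives
\[
 \vol(K_X+D-A/p)\le\vol(X_p)/\deg\rho\le\vol(K_X+D).
\]
Apply \eqref{eq:kawamata} to the Stein factorization of $X_p\dashrightarrow Z_p$, and let $p\to\infty$. The second assertion follows in the same way from the pseudo-effectivity of the relative canonical divisor.
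\end{proof}

Translating the tangent spaces of $W$ to the identity defines the logarithmic Gauss map; compare \cite{Kap91}. Its Pl\"ucker coordinates are the $w$-fold wedge products of the forms $d\log u_i$. The first assertion below is the classical toric analogue of a result on subvarieties of abelian varieties; see \cite{Uen75}.

\begin{lemma}\label{lem:gauss}
Suppose that $w=\dim X\le3$, that $j\le5$, and that $W$ has finite stabilizer in the torus. Then the conormal spaces of $W$ sweep out a dense subset of $\CC^j$, and the Gauss map is generically finite. Its image $\Sigma$ has degree at least
\[
 j-1\quad(w=1),\qquad j-2\quad(w=2),\qquad 2j-7\quad(w=3).
\]
If $\Gamma$ consists of semi-invariant functions, then $v(X,\Gamma)\ge|G|\deg\Sigma$.
\end{lemma}

\begin{proof}
The conormal variety has dimension $j$, and $\sum d\xi_i\wedge d\log u_i$ vanishes on it. Let $C\subset\CC^j$ be its image. By counting dimensions, the fiber over a general $\xi\in C$ has constant tangent space $(T_\xi C)^\perp$. Its components are therefore open subsets of cosets of a subtorus. There are only countably many subtori, so this subtorus is independent of $\xi$ and stabilizes $W$. Thus it is trivial, which proves the first assertion.

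The tangent spaces have no common nonzero vector, because the stabilizer is finite. They lie in no common hyperplane, since taking residues would give a relation among the $\dv(u_i)$. This settles $w=1$. For $j\ge w+2$ and $w\ge2$, it shows that $\Sigma$ lies in no linear subspace of the Grassmannian.

It remains to exclude a quadric $\Sigma\subset\operatorname{Gr}(2,5)$, where for $w=3$ we use conormal planes. On the linear span of such a quadric, we would have $\omega\wedge\omega=q(\omega)\nu$ for a fixed $0\ne\nu\in\bigwedge^4\CC^5$. All the planes would then lie in the hyperplane determined by $\nu$, which is impossible.

Finally, $X\dashrightarrow\Sigma$ is $G$-invariant and is defined by sections of $K_X+D$.
\end{proof}

Now let $X$ be of general type, let $\Gamma$ be semi-invariant, and suppose $j>w$. Let $T$ be the identity component of the stabilizer of $W$. Let $X\dashrightarrow Z$ be the Stein factorization of $X\dashrightarrow W/T$, with general fiber $S$, and put $d=\dim Z\ge1$. We call $(w,d)$ the \emph{type} of $\Gamma$.

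The characters trivial on $T$ form a group $\Gamma_Z$ of rank $j-w+d$, to which Lemma~\ref{lem:gauss} applies. The functions in $\Gamma|_S$ have transcendence degree $w-d$. We have $|G|=|G_Z||G_S|$, where $G_Z$ is the group induced on $Z$ and the kernel $G_S$ acts faithfully on $S$.

\begin{corollary}\label{cor:low}
Let $X$ be of general type and let $\Gamma$ be semi-invariant.
\begin{enumerate}
\item If $X$ is a curve, then $v(X,\Gamma)\ge|G|/6$. If also $\Gamma\ne1$, then $v(X,\Gamma)\ge|G|/2$.
\item If $X$ is a surface, $w=2$ and $j\ge3$, then $v(X,\Gamma)\ge|G|$.
\item If $X$ is a surface with $p_g>0$, then $|G|\le100\vol(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first bound in (i) is Maclachlan's. For the second, the quotient is a hyperbolic orbifold with at least two punctures, so its Euler number is at most $-1/2$.

For (ii), assume $j=3$. Use Lemma~\ref{lem:gauss} if $d=2$. If $d=1$, Lemma~\ref{lem:product} gives $v\ge2\cdot1\cdot\frac12|G|$.

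For (iii), choose semi-invariant sections $x,y_1,y_2$ of degrees $1,2,2$ defining a generically finite map. Some semi-invariant section of a birational pluricanonical system raises the rank to three; otherwise $X$ would be rational. If $|3K|$ is birational, (ii) gives $|G|\le(1+8)^2\vol(X)$. In the two remaining cases, use the four generators of the canonical ring, whose degrees add up to at most $9$.
\end{proof}

Part (iii) is a special case of \cite[Theorem~5.2]{LW26}. We call $\Gamma$ \emph{sufficient} on a curve if it is nontrivial there, and on a surface if it satisfies the hypotheses of (ii). The argument for (iii) will be used repeatedly. If $\Gamma$ is generically finite on a surface of general type, then adjoining one section of a birational system makes it sufficient.

\begin{proposition}\label{prop:table}
Let $X$ be a threefold of general type, and let $\Gamma$ be semi-invariant with $j\in\{4,5\}$ and $w\ge2$. Let $\Gamma'\supset\Gamma$ be semi-invariant and, if $d<3$, sufficient on $S$. Then $v(X,\Gamma')\ge\kappa|G|$, where
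\[
\begin{array}{c|ccccc}
(w,d)&(3,3)&(3,2)&(3,1)&(2,2)&(2,1)\\ \hline
\kappa&2j-7&\frac32(j-3)&3(j-3)&\frac32(j-2)&3(j-2)
\end{array}
\]
In the first two cases one may take $\Gamma'=\Gamma$. In type $(2,2)$ one also has $v(X,\Gamma)\ge\frac12(j-2)|G|$.
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:product} and~\ref{lem:gauss} with Corollary~\ref{cor:low}.
\end{proof}

\subsection{The smallest volume in rank five}

\begin{lemma}\label{lem:small}
Let $Y$ be a threefold, and let $\Gamma$ have $j=5$, $w=3$ and finite stabilizer. If $v(Y,\Gamma)<4$, then $Y$ is birational to
\[
 \{a_0+a_1+a_2=0\}\times\{b_0+b_1+b_2+b_3=0\}\simeq\PP^1\times\PP^2,
\]
in such a way that the ratios $a_i/a_0$ and $b_i/b_0$ span $\Gamma\otimes\QQ$.
\end{lemma}

\begin{proof}
The threefold $\Sigma$ of conormal lines in $\PP^4$ has degree three. The Grassmannian is cut out by quadrics and contains no $\PP^4$. Hence $\Sigma$ spans $\PP^5$ and is a rational scroll of planes.

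The conormal lines fill $\PP^4$. So the plane with parameter $\tau$ consists of the lines through a point $p(\tau)$ in a hyperplane $H(\tau)$. Neither $p$ nor $H$ is constant, and $3=2\deg p+\deg H$. Thus $\deg p=1$. In other words, $\theta+\tau\theta'=0$ on $Y$ for two independent constant combinations $\theta,\theta'$ of the $d\log u_i$. Differentiating shows that both forms vanish on the fibers of $\tau$.

Let $Y\to Z$ be the Stein factorization of $\tau$, with general fiber $S$. By taking residues, the subgroup $\Gamma_Z$ of functions constant on $S$ has rank at least two. The image of $S$ has finite stabilizer, since $W$ does. So $\Gamma|_S$ has rank three, and Lemmas~\ref{lem:product} and~\ref{lem:gauss} give
\[
 v(Z,\Gamma_Z)<4/3,\qquad v(S,\Gamma|_S)<4/3.
\]
Thus $Z$ is $\PP^1$ with three punctures, and the Gauss map $S\to\PP^2$ is birational.

Let $C$ be the pullback of a general line, let $s=D_S\cdot C$, and let $P$ be the nef part of $K_S+D_S$. Then $P-C$ is effective. The divisor $D_S$ is connected, since it is the support of a nef and big divisor. Hence $H^1(K_S+D_S)=0$, and $|K_S+D_S+C|$ cuts out the complete system of degree $s-2$ on $C$. It follows that
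\[
 P^2\ge P\cdot C\ge(s-2)/2,
\]
so $s\le4$. As $\Gamma|_S$ has rank three, the image of $D_S$ consists of four lines. No three of them meet, because the stabilizer is finite.

The four lines are distinguished by the orders of the elements of $\Gamma$, so each is defined over $\CC(Z)$. Thus $Y$ is birational to $Z\times\PP^2$. The logarithmic derivatives of $\Gamma$ span the same space as those of $\Gamma_Z$ together with
\[
 \theta_i=d\log(b_i/b_0)+\alpha_i,\qquad 1\le i\le3,
\]
where the $\alpha_i$ are rational forms on $Z$. The wedge products involving $\Gamma_Z$ already span a space of dimension six. This space must therefore contain $\theta_1\wedge\theta_2\wedge\theta_3$. Hence every $\alpha_i$ lies in the span of the logarithmic derivatives of $\Gamma_Z$.
\end{proof}

\subsection{Families of invariant divisors}

\begin{lemma}\label{lem:family}
Let $X$ be a $\QQ$-factorial terminal threefold of general type, and let $L=K_X+E$ be nef, with $E$ an effective integral divisor. Let $S$ be a very general member of a family of prime divisors covering $X$. Let $\Phi$ be the sum of its $G$-orbit, and suppose that $mL-\Phi$ is pseudo-effective.
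\begin{enumerate}
\item If $p_g(S)\ge\ell$, then $|G|\le12.6\,m(m+1)^2L^3$.
\item Let $\Gamma$ be semi-invariant and sufficient on $S$, with zeros and poles in $E+D$. If $\tau L-D$ is pseudo-effective, then $|G|\le m(m+1+\tau)^2L^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $S$ is of general type, and its stabilizer acts faithfully on it. The pseudo-effective classes $mL-S$ and $\tau L-D$ remain pseudo-effective on $S$. By adjunction,
\[
 \vol(S)\le(m+1)^2L^2\cdot S,\qquad v(S,\Gamma)\le(m+1+\tau)^2L^2\cdot S.
\]
Apply \eqref{eq:LT} with Noether's inequality for (i), and Corollary~\ref{cor:low} for (ii). Then sum over the orbit, using $L^2\cdot\Phi\le mL^3$.
\end{proof}

\section{Reduction to a fibration}\label{sec:reduction}

\begin{proposition}\label{prop:fibration}
Let $X$ and $G$ be as in Theorem~\ref{thm:main}, with $|G|>305K_X^3$. Then a smooth model of $X$ has a $G$-equivariant fibration $f$ onto a curve $B$ such that a nonzero holomorphic $3$-form vanishes on $\ell$ fibers.
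\end{proposition}

\begin{proof}
Take a semi-invariant basis $s_0,s_1,\dots$ of $H^0(K_X)$. If the canonical image is a curve, there is nothing to prove.

Suppose the ratios $s_i/s_0$ generate a group of rank at most five. Since $p_g>\ell^5$, two basis vectors satisfy $s'=su^\ell$ with $u$ semi-invariant and nonconstant. All the forms $su^i$, $0\le i\le\ell$, are holomorphic, and $u$ gives the fibration.

Otherwise choose six independent ratios $u_1,\dots,u_6$, with $u_1,u_2$ algebraically independent. Let $\Gamma$ be either $\langle u_1,\dots,u_4,u_5\rangle$ or $\langle u_1,\dots,u_4,u_6\rangle$. Then $v(X,\Gamma)\le7^3K_X^3$. If $d\ge2$, Proposition~\ref{prop:table} gives $|G|\le229K_X^3$. The system $|5K_X|$ is birational because $p_g\ge4$ \cite{Che03}. So in type $(3,1)$, adjoining one of its sections gives $6|G|\le12^3K_X^3$. Both groups therefore have type $(2,1)$.

Their subgroups $\Gamma_Z$ have rank four and meet $\langle u_1,\dots,u_4\rangle$ in rank three. Hence they have a nontrivial element in common, define the same curve $Z$, and together have rank at least five. Let $\Phi$ be the orbit of a general fiber $S$. By Lemmas~\ref{lem:product} and~\ref{lem:gauss}, $8K_X-4\Phi$ is pseudo-effective. If no nonzero form vanishes on $\ell$ general fibers, then $p_g(X)\le\ell\,p_g(S)$. Lemma~\ref{lem:family}(i) with $m=2$ then gives $|G|\le227K_X^3$, a contradiction.
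\end{proof}

Given an equivariant fibration $f$ over a curve $B$, we replace $X$ by a relatively minimal model, with general fiber $F$. Let $N$ and $H$ be the kernel and the image of the action on $B$. Put
\[
 L=K_{X/B},\qquad V=L^3,\qquad k=K_F^2,\qquad n=|H|.
\]
If $p_g(X)>0$, then $p_g(F)>0$ and $|N|\le100k$. Intersecting with $L^2$, we obtain
\begin{equation}\label{eq:vertical}
 L-\gamma nF\text{ pseudo-effective}\quad\Longrightarrow\quad
 |G|\le\frac{|N|}{\gamma k}V\le\frac{100}{\gamma}V.
\end{equation}
Suppose that $g(B)\le1$ and that a nonzero holomorphic $3$-form vanishes on $\ell$ fibers. Then
\begin{equation}\label{eq:compare}
 \ell k\le V\le(1+2/\ell)^3\vol(X).
\end{equation}
In this situation, restricting forms shows that $p_g(S)\ge\ell$ for a general member $S$ of any covering family of horizontal prime divisors.

\begin{lemma}\label{lem:base}
In Proposition~\ref{prop:fibration}, one has $B=\PP^1$ and $H$ is cyclic.
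\end{lemma}

\begin{proof}
If $g(B)\ge2$, then \eqref{eq:kawamata} and Corollary~\ref{cor:low} give $|G|\le200\vol(X)$. If $g(B)\le1$ and $n\le9$, then $|G|\le900k\le V$, which is also impossible. The only case left to exclude is that of a group of translations of an elliptic curve.

In that case $f_*\omega_X$ is nef and contains a line bundle of positive degree. So one of its eigenbundles for $N$ has positive degree. After a twist by a character of $G$, this eigenbundle descends to a bundle $E'$ on $B/H$. For each $\eta\in\Pic^0(B/H)$, the bundle $E'\otimes\eta$ has a nonzero section. We obtain infinitely many invariant divisors numerically equivalent to $L=K_X$, and hence a covering family as in Lemma~\ref{lem:family} with $m=1$. Apply \eqref{eq:vertical} if the family is vertical, and Lemma~\ref{lem:family}(i) if it is horizontal. In both cases $|G|\le100\vol(X)$.
\end{proof}

\section{Fibers other than \texorpdfstring{$(1,2)$}{(1,2)}-surfaces}\label{sec:general}

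Let $f$ and $G$ be as in Proposition~\ref{prop:relative}. Choose a semi-invariant coordinate $t$ on $\PP^1$, so that $L=K_X+F_0+F_\infty$. Put $X^\circ=f^{-1}(\CC^*)$.

\begin{proposition}\label{prop:general}
If $|G|>305V$, then $F$ is a $(1,2)$-surface.
\end{proposition}

Throughout this section, assume $|G|>305V$. Adjoining $t^{1/p}$ replaces $G$ by an abelian group of order $p|G|$, with the same kernel $N$. It replaces $V$ by a number at most $pV$. A holomorphic $3$-form pulls back to one vanishing on a multiple of $F_0$ that grows with $p$. Taking $p$ large and divisible, we may thus assume that
\begin{itemize}
\item $F_0$ and $F_\infty$ are reduced, and $(X,F_0+F_\infty)$ is log canonical;
\item the monodromy at $0$ and $\infty$ is unipotent;
\item a nonzero holomorphic $3$-form vanishes on $\ell$ fibers.
\end{itemize}

\subsection{Basic sections}\label{sec:basic}

\begin{lemma}\label{lem:free}
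No character occurs twice in $H^0(mL)$ for $m\le2$. The same holds for $m=3$ if $F$ is not a $(1,2)$-surface.
\end{lemma}

\begin{proof}
A repeated character gives a pencil of invariant divisors. It is horizontal by \eqref{eq:vertical}. Let $S$ be a very general moving component. The function $t$, together with ratios of suitable semi-invariant sections of degrees $1,2,3$, generates a group sufficient on $S$. Use degrees $1,1,4$ instead for a $(2,3)$-surface, and $1,2,5$ for a $(1,2)$-surface. Lemma~\ref{lem:family}(ii) gives $|G|\le3\cdot10^2V$, or $|G|\le2\cdot11^2V$ in the last case.
\end{proof}

Let $s$ be a semi-invariant rational section of $mL$. We call $m$ its degree, and identify $s$ with its nonzero multiples $ct^is$. Let $D_s$ be the closure of its divisor on $X^\circ$. Let $e(s)$ be its least order along a component of $F_0$ plus its least order along a component of $F_\infty$. Then
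\[
 e(ss')\ge e(s)+e(s'),\qquad e(s^i)=ie(s)\quad(i\ge1).
\]
Call $s$ \emph{basic} if $D_s\ge0$ and $e(s)\ge0$, that is, if some $t^is$ is holomorphic. Products of basic sections are basic, and so is any section with a basic power.

The nef bundle $E_m=f_*\OO(mL)$ splits equivariantly into line bundles. In the degrees covered by Lemma~\ref{lem:free}, the basic sections are exactly the generators of these summands. They form a basis of $E_m$ over $\CC^*$, and $\deg E_m=\sum e(s)$. Put
\[
 c(D)=\frac{L^2\cdot D}{V},\qquad \mu(s)=m-c(D_s),\qquad
 \epsilon(s)=\frac{ke(s)}V,\qquad \delta=\frac{k\deg E_1}{V}.
\]
The function $\mu$ is additive, and $\mu(s)\ge\epsilon(s)\ge0$ for basic $s$.

Let $\lambda=\deg R^1f_*\omega_{X/\PP^1}$. Reid's Riemann--Roch formula \cite{Rei87} and relative vanishing give, for $m\ge2$,
\begin{equation}\label{eq:RR}
 \deg E_m=\frac{m(m-1)(2m-1)}{12}V+(2m-1)(\deg E_1-\lambda)+l(m).
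\end{equation}
Here $l(m)\ge0$, and each non-Gorenstein point contributes at least $1/4$ to $l(2)$. Let $\sum'_m$ denote summation over the basic sections of degree $m$ that are not $m$-th powers. If $q(F)=0$, then $\lambda=0$. In the degrees covered by Lemma~\ref{lem:free}, it follows that
\begin{equation}\label{eq:slopes}
 {\sum}'_2\,\epsilon(s)\ge\frac k2+\delta+\frac{k\,l(2)}V,\qquad
 {\sum}'_3\,\epsilon(s)\ge\frac{5k}2.
\end{equation}

The \emph{rank} of a set of sections is the rank of their divisors $D_s$. If it is $r$, then $t$ and the monomials of degree zero in these sections generate a group $\Gamma$ of rank $r$. Let $D$ be the union of the supports of the $D_s$. By \eqref{eq:hodge},
\begin{equation}\label{eq:cost}
 v(X,\Gamma)\le\vol(L+D)\le(1+c(D))^3V.
\end{equation}
Let $c_r$ be the infimum of $c(D)$ over sets of basic sections of rank $r$ with $w\ge2$. We write a linear relation among the $D_s$ as an equality of two products without common factors, called its \emph{sides}. The two sides have the same support, so either one may be omitted when estimating $c(D)$.

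\begin{lemma}\label{lem:criterion}
If $|3K_F|$ is birational, then $c_4>5.7$ and $c_5>8$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is generated by $t$ and ratios of sections, one of which is $s_1$, of degree $m_1$. To adjoin a section $s$ of degree $m$ means to adjoin $s^{m_1}/s_1^m$; this increases $c(D)$ by at most $m$.

Adjoin a section of degree two if $w=2$, and a section of degree three if $d=1$. These can be chosen so that $\Gamma$ becomes sufficient on $S$. Suppose $j=4$ and $c(D)\le5.7$. By Proposition~\ref{prop:table} and \eqref{eq:cost}, the ratio $|G|/V$ is at most the largest of
\[
 6.7^3,\qquad 9.7^3/3,\qquad 8.7^3/3,\qquad 11.7^3/6.
\]
If $j=5$ and $c(D)\le8$, it is at most the largest of
\[
 9^3/3,\qquad 12^3/6,\qquad 11^3/4.5,\qquad 14^3/9.
\]
All these numbers are smaller than $305$.
\end{proof}

\subsection{Irregular fibers}

\begin{lemma}\label{lem:q1}
One has $q(F)\ne1$.
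\end{lemma}

\begin{proof}
Suppose $q(F)=1$. Let $A$ be the Albanese curve of $F$, and let $N_0\subset N$ be the subgroup acting on $A$ by translations. Its index $i$ is at most six. Since $\chi(\OO_F)>0$, the system $|K_F+\eta|$ contains an $N_0$-invariant divisor for every $\eta\in\Pic^0(A/N_0)$. This gives a moving curve $C$ whose orbit has $\nu$ components, with $\nu K_F\cdot C\le k$. We have $C^2\le K_F\cdot C$, and $K_F\cdot C\ge2$ because $k\ge2$. Maclachlan's bound gives
\[
 |N_0|\le\nu(4K_F\cdot C+8)\le8k.
\]

Let $\mathcal E\to\PP^1$ be the relatively minimal genus one fibration formed by the curves $A$. Suppose a fiber over $\CC^*$ has Euler number $e>0$. Kodaira's canonical bundle formula and the pseudo-effectivity of $K_{X/\mathcal E}$ show that $L-\frac{e}{12}nF$ is pseudo-effective. If $i\ge3$, the $j$-invariant is constant, so $e\ge2$. Now \eqref{eq:vertical} gives $|G|\le96iV/e\le288V$, a contradiction.

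Hence the monodromy on $H^1(F)$ is trivial, and $q(X)=1$. The subgroup $G_0$ acting by translations on the Albanese curve $A'$ of $X$ has index at most six. For torsion $\eta\in\Pic^0(A'/G_0)$, the bundle $f_*\OO(L+\eta)$ is nonzero and nef. Thus $|L+\eta|$ contains a $G_0$-invariant divisor. These divisors give a horizontal covering family. Lemma~\ref{lem:family}(i) yields $|G|\le6\cdot12.6\cdot4V<305V$.
\end{proof}

\begin{lemma}\label{lem:q2}
If $k=4$ and $p_g(F)=q(F)=2$, then $\sum'_2\epsilon(s)\ge2/3$.
\end{lemma}

\begin{proof}
The Albanese map of $F$ is generically finite, since a pencil over a curve of genus two would force $k\ge8$. By \cite{Kol86} and hard Lefschetz, $R^1f_*\omega_{X/\PP^1}$ is the upper canonical extension $\mathcal H$ of the bundle of holomorphic $1$-forms on the fibers. Near a point $a$, it has a basis $\eta_1,\eta_2$ with exponents $w_i\in[0,1)$ such that the forms $(t-a)^{w_i}\eta_i$ are a basis on a semistable reduction.

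The forms $(t-a)^{w_1+w_2}\eta_1\wedge\eta_2$ define an effective $\QQ$-divisor numerically equivalent to $L-\lambda'F$. Here $\lambda'\ge0$ is the normalized degree of the semistable Hodge bundle. These forms are logarithmic, so a fiber component of multiplicity $m$ has coefficient at least $m-1$. If $m=1$, each $\eta_i$ has order at least $-w_i>-1$ along the component and is therefore regular. The coefficient is then at least $w_1+w_2$.

If $w_1+w_2\ge1$ at some point, then that point lies in $\CC^*$ and $L-\frac n2F$ is pseudo-effective. This contradicts \eqref{eq:vertical}. So $\eta_1\wedge\eta_2\wedge dt$ is always locally square integrable. It gives a nonzero map $\det\mathcal H\to E_1$, and hence $\lambda\le\deg E_1$. By \eqref{eq:RR}, the sum in question is at least $2-2\delta$. It is also at least $\epsilon(x_0x_1)\ge\delta$, where $x_0,x_1$ are the basic sections of degree one.
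\end{proof}

\subsection{The bicanonical polytope}

The divisors of the basic sections of degree two are all the lattice points of a polytope $\Pi$. Here the lattice consists of the divisors of semi-invariant rational sections of degree two. There are $P_2=k+\chi(\OO_F)$ such points, and $\dim\Pi\ge2$. A point in the interior of $\Pi$ has support containing the supports of all the others. If $\dim\Pi=2$ and $|3K_F|$ is birational, then one section of degree three raises the rank to four.

\begin{lemma}\label{lem:pg2}
If $p_g(F)\ge2$, then $F$ is a $(1,2)$-surface.
\end{lemma}

\begin{proof}
First let $F$ be a $(2,3)$-surface, with basic sections $x_0,x_1,x_2$ of degree one. The seven cubic monomials that are not cubes have product $(x_0x_1x_2)^7$. So $\mu(x_0x_1x_2)\ge5/7$ by \eqref{eq:slopes}. Let $D$ be the support of $D_{x_0x_1x_2}$. The form
\[
 \Omega=d\log t\wedge d\log(x_1/x_0)\wedge d\log(x_2/x_0)
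\]
is a section of $L+D$. The functions $t$, $x_1/x_0$, $x_2/x_0$, $\Omega/x_0$ generate $\CC(X)$, so they have finite stabilizer. Hence
\[
 |G|\le\vol(2(L+D))\le8(4-5/7)^3V<305V.
\]
We may now assume that $|3K_F|$ is birational, and we derive a contradiction.

\emph{Suppose $\dim\Pi=2$.} An interior lattice point would give $c_4\le5$. If $\Pi$ is twice a unimodular triangle, then one of its vertices is a square, and hence all three are. So $p_g(F)\ge3$ and $P_2=6$, which makes $F$ a $(2,3)$-surface.

Thus $\Pi$ has two rows, and the bicanonical image is a scroll of degree $P_2-2$. The pullback $C$ of a general ruling satisfies
\[
 K_F\cdot C=\frac{2k}{k+\chi(\OO_F)-2}.
\]
Here $k\ge2$, so each moving curve has canonical degree at least two. Therefore $\chi(\OO_F)\le2$. By Lemma~\ref{lem:q1}, $q(F)\ge2$, and so $k\ge4$. Integrality now forces $K_F\cdot C=2$ and $C^2=0$. Thus $F$ has a fibration of genus two over $\PP^1$, which is impossible when $q(F)\ge2$.

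\emph{Suppose $\dim\Pi\ge3$.} If three basic sections of degree one are independent, adding one of degree two gives $c_4\le5$. If three are collinear, the middle one covers their supports. Adding two sections of degree two again gives $c_4\le5$. Hence $p_g(F)=2$, and we may choose independent basic sections $x_0,x_1,y_1,y_2$ of degrees $1,1,2,2$.

If $P_2\ge6$, take a further basic section $y_3$ of degree two, different from the $x_ix_j$. Since $c_5>8$, these five sections satisfy a relation. The section $y_3$ is not between $x_0^2$ and $x_1^2$, for otherwise there would be a third basic section of degree one. So the sections on one side have total degree at least three, and $c_4\le5$.

If $P_2=5$, then $(k,q(F))$ is $(2,0)$ or $(4,2)$. By \eqref{eq:slopes} or Lemma~\ref{lem:q2}, we get $c_4\le6-2/3$. Both cases contradict Lemma~\ref{lem:criterion}.
\end{proof}

It remains to exclude $p_g(F)=1$ and $q(F)=0$. Let $x$ be the basic section of degree one, and put $\xi=\mu(x)$. Denote the other $k+1$ basic sections of degree two by $y_i$. No $y_i$ lies between $x^2$ and another $y_j$. Otherwise some $x^2u^2$ with $u\ne1$ would be basic, and so would $xu$. Consequently,
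\begin{equation}\label{eq:two-y}
 \text{every relation among $x$ and the $y_i$ has two of the $y_i$ on one side.}
\end{equation}

\begin{lemma}\label{lem:pg1}
If $p_g(F)=1$, then $k=1$.
\end{lemma}

\begin{proof}
Assume $k\ge2$.

\emph{Suppose $\dim\Pi=2$.} As before, there is no interior lattice point. Let $\gamma$ be the largest value of $\mu(xy_i)$ among the $y_i$ which share no edge with $x^2$. Then $c_4\le6-\gamma$, so it suffices to show that $\gamma\ge1/3$.

If $x^2$ is interior to an edge, that edge consists of $y_-,x^2,y_+$, with $y_-y_+=x^4$. Thus $\epsilon(y_-)+\epsilon(y_+)\le4\delta$. By \eqref{eq:slopes},
\[
 k/2\le3\delta+(k-1)(\gamma-\delta)\le\max\{3,k-1\}\gamma.
\]
Otherwise $x^2$ is a vertex and $\Pi$ has two rows. If $x^2$ is alone in its row, the interior points of the other row have the same average value of $\mu$ as that whole row. Hence $\gamma\ge k/(2k+2)$. The last possibility is that the rows are $x^2,y_0$ and $y_1,\dots,y_k$, with $y_0y_1=x^2y_2$. Then $k/2\le\sum\mu(y_i)\le k\gamma$. In each case $\gamma\ge1/3$.

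\emph{Suppose $\dim\Pi\ge3$ and $k\ge3$.} Take $x$ and the four $y_i$ with the largest values of $\mu$. If they are independent, then $c_5\le9-2k/(k+1)<8$. If they have rank four, \eqref{eq:two-y} gives $c_4\le5$. Otherwise they have rank three. Then \eqref{eq:two-y} gives a set of rank three with $c(D)\le3$, and one more $y_i$ gives $c_4\le5$.

\emph{Suppose $\dim\Pi=3$ and $k=2$.} Put $b=\mu(y_1y_2y_3)\ge1$. Since $c_4>5.7$, we have $\xi+b<1.3$. There are four basic sections of degree three other than $x^3$ and the $xy_i$. By \eqref{eq:slopes}, one of them, say $z$, satisfies
\[
 \mu(z)\ge(5-3\xi-b)/4>3/4,\qquad \xi+b+\mu(z)\ge2.
\]
Since $c_5>8$, the sections $x,y_1,y_2,y_3,z$ satisfy a relation, which involves $z$.

If one side has sections of total degree at least five, then $c_4\le5$. If the side opposite to $z$ contains two $y_i$, then $c_4\le6-\mu(z)$. If $x$ and $z$ are on the same side, then $c_4\le6-b$. There remains $z=y_1^ax^{3-2a}$ with $0\le a\le3/2$, after renumbering. The number $a$ is not an integer, so there is a lattice point strictly between $x^2$ and $y_1$. This is a contradiction.
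\end{proof}

\subsection{Fibers with \texorpdfstring{$K^2=p_g=1$}{K2=pg=1}}

By \cite{Cat79}, the canonical model of a $(1,1)$-surface is a complete intersection of two sextics in the smooth locus of $\PP(1,2,2,3,3)$. Its canonical curve $x=0$ is integral. In suitable coordinates this curve is given by $z_i^2=c_i(y_1,y_2)$, with coprime cubics $c_1,c_2$. So it has only nodes and ordinary cusps.

Locally, the surface and the curve therefore look like a minimal Weierstrass model and one of its fibers. By Kodaira's list, the curve has log canonical threshold at least $1/6$. For any choice of generators, the divisors of $y_1,y_2$ on the canonical model have no common component, and the same holds for $z_1,z_2$.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
By the preceding lemmas, it remains to exclude a $(1,1)$-surface $F$. Let $x,y_1,y_2,z_1,z_2$ be the basic generators. Their group $\Gamma$ generates $\CC(X)$. So it has finite stabilizer and rank at least four. By \eqref{eq:slopes},
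\begin{equation}\label{eq:11}
 \mu(y_1y_2)\ge\tfrac12,\qquad 2\xi+\mu(y_1y_2z_1z_2)\ge\tfrac52.
\end{equation}

\emph{Step 1: the five sections are independent.} A relation cannot involve $x$. If $z_1,z_2$ are on the same side, then $c_4\le5$. Otherwise, comparing supports on the canonical model of $F$ gives, after renumbering, a relation $z_1=y_1^ay_2^b$ on $F$ with $a,b\ge0$ and $a+b=3/2$.

If $a\ge1$, then $z_1/y_1$ is a canonical section, so $z_1$ is a multiple of $xy_1$. This is impossible, and likewise for $b\ge1$. Otherwise $z_1^2/(y_1y_2)$ is a bicanonical section vanishing on $y_1y_2=0$. This is also impossible, since the bicanonical map is onto $\PP^2$.

\emph{Step 2: each of the five divisors has a component that lies in none of the others.} This is clear for $x$. It holds for the $z_i$ because $c_5>8$. Suppose it fails for $y_1$.

On a log resolution, apply Kawamata--Viehweg vanishing to the round-up of the pullback of $(m-1)L+F-\frac17\dv(x)$, for $m=2,3$. Since $(F,\frac17D_x|_F)$ is klt, the map
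\[
 H^0\bigl(X,mL-\lfloor\tfrac17\dv(x)\rfloor\bigr)\longrightarrow H^0(F,mK_F)
\]
is surjective. Its source is $G$-stable, so it contains a representative of every basic section of degree $m$. By \eqref{eq:compare}, each such section has $\mu\ge\xi/7-2/\ell$.

Put $r=\mu(y_2z_1z_2)$, so that $r\ge3\xi/7-6/\ell$. Since $\mu(y_1)\le2$, we also have $2\xi+r\ge1/2$ by \eqref{eq:11}. Hence
\[
 \xi+r=\tfrac{10}{17}(2\xi+r)+\tfrac7{17}\bigl(r-\tfrac37\xi\bigr)>0.293.
\]
Omitting $y_1$ in \eqref{eq:cost} gives $3|G|\le9.707^3V<915V$, a contradiction.

\emph{Step 3: the quotient is a product.} By \eqref{eq:11},
\[
 \mu(xy_1y_2z_1z_2)\ge\max\{\xi+\tfrac12,\tfrac52-\xi\}\ge\tfrac32.
\]
Thus $v(X,\Gamma)\le10.5^3V<4|G|$. The group $G$ acts on $W$ by translations, so Lemma~\ref{lem:small} applies to $X/G$ and $\Gamma^G$. Hence $X$ is birational to an abelian cover of $\PP^1\times\PP^2$ branched along the seven divisors $a_i=0$ and $b_i=0$.

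Let $\Omega$ be the logarithmic volume form of bidegree $(-1,-1)$ with poles on these divisors. Represent $x$ by a holomorphic $3$-form. It can be written as $p\prod a_i^{\theta_i}\prod b_i^{\theta'_i}\,\Omega$, where $p$ is a bihomogeneous polynomial and all the exponents are positive. The total bidegree is zero, so $p$ is constant.

We may therefore identify the real monomials of degree one in $t,x,y_i,z_i$ with the exponent vectors $(\theta,\theta')$ satisfying $\sum\theta_i=\sum\theta'_i=1$. The monomials with logarithmic poles form the polytope $\Delta=\{\theta_i,\theta'_i\ge0\}$. It is the Minkowski sum of a triangle $\Delta'$ and a tetrahedron $\Delta''$.

\emph{Step 4: conclusion.} Let $\pi$ forget the exponent of $t$. Let $\Theta$ be the simplex on which the other five exponents are non-negative. Holomorphic sections of $mL$ have logarithmic poles, so $\Theta\subset\pi\Delta$. Every point of $\Delta\cap\pi^{-1}\Theta$ defines an effective real divisor in the class of $L$.

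By Step~2, each of the five exponents is at least $-1$ on $\Delta$. So $\pi\Delta$ lies in a translate of $12\Theta$. The least multiple of a simplex containing a translate of a convex set is additive under Minkowski sums. Hence $\pi\Delta'$ and $\pi\Delta''$ lie in translates of $d'\Theta$ and $d''\Theta$, where $d'+d''\le12$. After increasing $d'$ or $d''$ to one if necessary, we have $d'd''^2\le256$.

Choose $a$ such that $a+\pi\Delta'/d'\subset\Theta\subset\pi\Delta'+\pi\Delta''$. Cancellation of compact convex sets gives $a\in\pi((1-1/d')\Delta'+\Delta'')$. So a translate of $\Delta'/d'$ lies in $\Delta\cap\pi^{-1}\Theta$. The same holds for $\Delta''/d''$.

Let $M'$ and $M''$ be the pullbacks of the hyperplane classes of $\PP^1$ and $\PP^2$ to a resolution of $X$. We have shown that $d'L-M'$ and $d''L-M''$ are pseudo-effective. Therefore $|G|=M'\cdot M''^2\le256V$, a contradiction.
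\end{proof}

\section{Fibrations in \texorpdfstring{$(1,2)$}{(1,2)}-surfaces}\label{sec:12}

Let $F$ be a $(1,2)$-surface. The involution $z\mapsto-z$ commutes with $G$, and we enlarge $G$ so as to contain it. Choose semi-invariant generators of the canonical ring of the generic fiber, and write its equation as $z^2=\Psi(t;x_0,x_1,y)$. As in \cite{HL}, we bound $|G|$ by determinants of exponent vectors. We allow arbitrary degenerate fibers, and must therefore also bound $V$ from below.

Attach the point $(a,b)$ to the monomial $x_0^ax_1^by^{(10-a-b)/2}$. These points lie in the lattice $\{a+b\text{ even}\}$ and in the triangle $\mathcal T=\{a,b\ge0,\ a+b\le10\}$. Put
\begin{gather*}
 p_0=(4,2),\quad p_1=(2,4),\quad p_2=(2,2),\quad \Theta=\conv(p_0,p_1,p_2),\\
 Q_0=\conv\bigl((0,0),(7,3),(0,10)\bigr).
\end{gather*}
Let $\Omega$ be the invariant volume form of the torus with coordinates $t$, $x_1/x_0$, $y/x_0^2$. Up to a function of $t$, it equals $z/(x_0x_1y)$. For a monomial $m$ of degree ten, the form $m\Omega^2/\Psi$ is thus $m/(x_0x_1y)^2$ on the generic fiber. It is holomorphic there precisely when the exponent of $m$ lies in $\Theta$.

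The Newton polygon $Q$ of $\Psi$ contains the origin. It contains $p_0$ and $p_1$ in its interior, since the forms $x_0,x_1$ are regular along all divisors over toric valuations.

\subsection{An inequality for concave functions}

For a function $\varphi$ on $Q$, let $\sigma(\varphi)$ be three times its average over $\Theta$.

\begin{lemma}\label{lem:polygon}
Let $\varphi\ge0$ be concave on $Q$, with $\varphi(q)=1$ at a point $q=(a,b)$. Then
\[
 4\area(Q)\le306\,\sigma(\varphi),
\]
unless $Q=Q_0$ and $7b-3a>60$, after possibly exchanging the coordinates. In the exceptional case $\sigma(\varphi)\ge16/35$.
\end{lemma}

\begin{proof}
Replace $\varphi$ by the least non-negative concave function with $\varphi(q)=1$, and write $\sigma=\sigma(\varphi)$. Put $\theta=\min\{\varphi(p_0),\varphi(p_1),1/5\}$. We first prove that
\begin{equation}\label{eq:sigma}
 \sigma\ge\tfrac25+2\theta.
\end{equation}
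By concavity, $\sigma\ge\sum\varphi(p_i)$ and $\sigma\ge\max_\Theta\varphi$. For $p$ on the side of $\Theta$ opposite to $p_i$, we also have
\[
 \sigma\ge\varphi(p_i)+\varphi(p)+\min_{j\ne i}\varphi(p_j).
\]
To prove \eqref{eq:sigma}, we may assume that $b\ge a$ and $q\notin\Theta$. Put $d=2b-a$. When $d>0$,
\[
 p_2=\frac2dq+\frac{b-a}dp_0,\qquad p_1=\frac6dq+\frac{b-2a}dp_0.
\]

If $a+b\ge6$ and $b\ge2a$, both expressions are convex combinations with the origin. As $d\le20-3a$, we get $\sigma\ge2\theta+(8-2a\theta)/d\ge2\theta+2/5$.

If $a+b\ge6$ and $b\le2a$, then $\varphi(p_2)\ge1/5$. Also, $\varphi\ge3/5$ where the segment $0q$ meets $p_0p_1$. Hence $\sigma\ge4/5$.

If $a+b\le6$ and $a\le2\le b$, then $\varphi\ge(1+\theta)/2$ where $qp_0$ meets $p_1p_2$. Hence $\sigma\ge(1+3\theta)/2$.

Finally, let $a\le b\le2$. Then $\varphi(p_2)\ge(1+2\theta)/3$. Some vertex of $Q$ has coordinate sum at least eight. So $\varphi\ge1/4$ at some point with coordinate sum six, and $\varphi\ge1/8$ at some point of $p_0p_1$. Thus $\sigma\ge(1+2\theta)/3+\max\{\theta,1/8\}+\theta$. This proves \eqref{eq:sigma}.

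We drop the assumption $b\ge a$. If $\theta=1/5$, we are done, because $\area(Q)\le50$. Otherwise we may assume $\theta=\varphi(p_0)$. Then $p_0=\theta q+(1-\theta)q'$ for some $q'\in\partial Q$.

A line through a point of a triangle with barycentric coordinates $t_i$ leaves at least the fraction $4\min_{i\ne j}t_it_j$ of the area on each side. The point $p_0$ has coordinates $(\frac25,\frac25,\frac15)$ in $\mathcal T$. Applying this to a supporting line at $q'$ gives
\[
 \area(Q)\le50-\frac{80(\frac15-\theta)}{(1-\theta)^2}\le34+48\theta+160\theta^2.
\]
Together with \eqref{eq:sigma}, this proves the inequality for $1/29\le\theta\le1/5$. By convexity it suffices to check the two endpoints.

Let $\theta<1/29$. Then $\theta=\psi(p_0)/\psi(q)$, where $\psi$ is the integral affine function defining an edge of $Q$. If $(u,v)$ is a suitably oriented primitive vector of that edge, then $\psi(a,b)=\psi(0)+(ub-va)/2$. The function $2b-a$ varies by at most $28$ along a primitive segment in $\mathcal T$. Hence
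\[
 \psi(0)=\psi(p_0)+2v-u\le29\psi(p_0).
\]
Moreover,
\begin{align*}
 3\psi(10,0)&=10\psi(p_0)-5\psi(p_1)-2\psi(0),\\
 3\psi(0,10)&=5\psi(p_0)+10(u+v)-2\psi(0).
\end{align*}
Since $\psi(q)>29\psi(p_0)$, we must have $u+v=10$ and $\psi(p_0)=1$. So the edge starts at the origin, and $(u,v)=(7,3)$.

Thus $Q\subset Q_0$ and $\theta=2/(7b-3a)\ge1/35$, which gives $\sigma\ge16/35$. If $Q\ne Q_0$, then $\area(Q)\le34$. If $7b-3a\le60$, then $\sigma\ge7/15$. In either case $4\area(Q)\le300\sigma$.
\end{proof}

The order of $N$ divides twice the area of any triangle whose vertices are exponents of $\Psi$. In particular, $|N|\le50$ if $\Psi$ has at least four monomials in $x_0,x_1,y$.

\subsection{Equations with three monomials}

No base change is made in the following lemma.

\begin{lemma}\label{lem:three}
Suppose $\Psi$ has three monomials in $x_0,x_1,y$, and $|G|>306V$. Then $X$ has the form \eqref{eq:extremal} and $|N|=70$. Let $\nu$ be the number of points of $\PP^1$ where the order of $h$ is not divisible by $70$. Then
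\begin{equation}\label{eq:count}
 \nu\ge n,\qquad V\ge\frac8{35}\nu.
\end{equation}
If $V=8\nu/35$, then all these orders are congruent to $1$ modulo $70$.
\end{lemma}

\begin{proof}
Rescale the generators by radicals of functions of $t$, so that $\Psi$ has constant coefficients and $z/(x_0x_1y)$ is the relative form $d\log(x_1/x_0)\wedge d\log(y/x_0^2)$. The generators are then constant forms on a product $F\times B'$ covering $X$. At a point of $\PP^1$ with local coordinate $\tau$, let $\alpha_0,\alpha_1,\beta,\gamma\in[0,1)$ be the monodromy exponents of $x_0,x_1,y,z$.

A constant form $s$ of degree $m$ is logarithmic. As a section of $mL$, it thus has order at least $m(r-1)$ along a fiber component of multiplicity $r$. If its exponent is $\alpha$, the single-valued section $\tau^{-\alpha}s$ has order greater than $-1$, and so is holomorphic. Hence the line subbundle spanned by $s$ has degree at least the sum of its exponents over any set of points.

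Count the monomials not divisible by a fixed term $m$ of $z^2-\Psi$. They form a basis of the canonical ring of $F$. Since $\deg E_r\sim Vr^3/6$, we obtain
\begin{equation}\label{eq:height}
 V\ge\sum\Bigl(\alpha_0+\alpha_1+\frac\beta2+\frac\gamma5-\frac{\operatorname{wt}(m)}{10}\Bigr).
\end{equation}
The sum is over any set of points, and $\operatorname{wt}$ is the weight given by the four exponents. Taking $m=z^2$ gives $V\ge\sum\omega$, where $\omega=\alpha_0+\alpha_1+\beta/2$.

Consider a point with nontrivial monodromy and $\omega<1/3$. The congruence $\gamma\equiv\alpha_0+\alpha_1+\beta$ modulo $\ZZ$ is then an equality. The affine function $\varphi=\operatorname{wt}-2\gamma$ takes integer values at the vertices of $Q$. Its values at $p_0,p_1,p_2$ are $2\alpha_0,2\alpha_1,\beta$, so $\sigma(\varphi)=2\omega>0$. There are two possibilities.
\begin{enumerate}
\item The function $\varphi$ is negative at a vertex $m$. Then $2\gamma\ge\operatorname{wt}(m)+1$. So $\omega\ge1/4$, and the summand for $m$ in \eqref{eq:height} is at least $\omega+1/10>1/3$.
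\item The function $\varphi$ is non-negative on $Q$. Then $\max\varphi\ge1$, and Lemma~\ref{lem:polygon} applies.
\end{enumerate}

Since $X$ is of general type, some $H$-orbit in $\CC^*$ has nontrivial monodromy. The exponents are constant along this orbit. If $\omega\ge1/3$ there, or in case (i), we get $V\ge n/3$ and $|G|\le300V$. So case (ii) holds. Since $|N|$ divides $2\area(Q)$, Lemma~\ref{lem:polygon} forces $Q=Q_0$ and $|N|=70$.

The family is therefore a twist of $z^2=y^5+u^7+1$ by its diagonal group, which is cyclic of order $70$. So it has the form \eqref{eq:extremal}. At every point with nontrivial monodromy, the above cases give $\omega\ge8/35$. Equality requires $\varphi=(7b-3a)/70$, which is the monodromy of a simple zero of $h$.
\end{proof}

\subsection{The remaining equations}

\begin{lemma}\label{lem:four}
If $|N|\le50$, then $|G|\le306V$.
\end{lemma}

\begin{proof}
Suppose not. Make the base change of Section~\ref{sec:general}, and take $x_0,x_1,y$ to be basic. By Lemma~\ref{lem:three}, $\Psi$ has at least four monomials in these variables. Normalize it to be a squarefree semi-invariant Laurent polynomial on the three-dimensional torus. Let $\mathcal A$ be its set of exponents, including those of $t$, and let $P=\conv\mathcal A$. The polytope $P$ has dimension three because $X$ is of general type.

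We shall use the following observation. Suppose that the points of a rational polytope over $\Theta$ define effective $\QQ$-divisors in the class $2L$, through the monomial forms above. Let $\varphi$ be the length of its fibers. Since $X$ has degree two over the torus, counting monomials gives
\begin{equation}\label{eq:toric}
 V\ge\sigma(\varphi)/2.
\end{equation}

\emph{Step 1: the fibers over $\CC^*$.} The basic sections of degree two are $x_0^2,x_0x_1,x_1^2,y$. The same count, applied to these sections, and \eqref{eq:slopes} give
\[
 2V\ge e(x_0x_1)+e(y)\ge V/2+l(2).
\]
Let $X^c$ be the relative canonical model. If it is not Gorenstein over some point of $\CC^*$, then $l(2)\ge n/4$. This gives $V\ge n/6$ and $|G|\le300V$. The constant $1/6$ also appears for simple fibrations in \cite{CP23}.

Hence $L$ is Cartier on every fiber of $X^c$ over $\CC^*$. Such a fiber has degree one, so it is integral. The four basic sections are independent on it. They cannot map it onto a curve, since that curve would have degree at least three, whereas $2L\cdot L=2$ on the fiber. Thus every prime divisor of $X^c$ over $\CC^*$ dominates a divisor of $\CC^*\times\PP(1,1,2)$.

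\emph{Step 2: second derivatives.} Let $D$ be the support of $D_{x_0x_1y}$ on $X^c$. It is horizontal, and $c(D)\le7/2$ by \eqref{eq:slopes}. Let $\mathcal S_i$ be the span of the derivatives of $\Psi$ of order at most $i$ along invariant vector fields of the torus.

For such a vector field $\partial$ and any rational function $g$, the form $(\partial g/g)\Omega$ is a combination of wedge products of logarithmic forms. So it has at most simple poles. For $g\in\mathcal S_i$, the form $g\Omega^i/\Psi$ therefore has poles of order at most $i$. By Step~1, $\Omega^2/\Psi$ is regular outside $D+F_0+F_\infty$. Consequently,
\[
 \mathcal S_2\,\Omega^2/\Psi\subset H^0(2(L+D)),\qquad
 \mathcal S_1\mathcal S_3\,\Omega^4/\Psi^2\subset H^0(4(L+D)).
\]
Each $\mathcal S_i$ defines a linear system on $X/G$. Let $M_i$ be its moving part on a resolution. Lemma~\ref{lem:gauss}, applied to the graph of $\Psi$, shows that $M_1$ is big. By \eqref{eq:hodge},
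\[
 |G|M_2^3\le9^3V,\qquad |G|(M_1+M_3)^3\le18^3V.
\]
Therefore $M_2^3\le2$ and $(M_1+M_3)^3\le19$. In particular, $\dim\mathcal S_2\le5$.

\emph{Step 3: the set $\mathcal A$ has at most five points.} The dimension of $\mathcal S_2$ is the number of conditions that $\mathcal A$ imposes on quadrics. Up to six points spanning three-space impose independent conditions unless four are collinear. So if $|\mathcal A|\ge6$, all but two of its points are collinear.

After division by a monomial, we then have $\Psi=p(u)+u_1+u_2$. Here $u,u_1,u_2$ are independent invariant monomials, $p(0)\ne0$, and $\deg p\ge3$. If the roots of $p$ have multiplicities $r_i$, then $M_2^3\ge\sum\min\{r_i,2\}$. Hence $p$ is a multiple of $(u-a)^r$ for some $r\ge3$.

For $i\le3$, the space $\mathcal S_i$ is now spanned by $u_1,u_2$ and $(u-a)^r,\dots,(u-a)^{r-i}$. Its Newton polytope in $u-a,u_1,u_2$ is equivalent to $\conv(0,ie_1,e_2,e_3)$, by a transformation independent of $i$. Mixed volumes give $(M_1+M_3)^3\ge1+9+9+3=22$, a contradiction.

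\emph{Step 4: conclusion.} Since $|\mathcal A|\le5$, the space $\mathcal S_2$ contains every monomial of $\Psi$. The forms attached to the points of $P$ thus have no vertical poles. Hence \eqref{eq:toric} holds when $\varphi$ is the length of the fibers of $P\to Q$.

Take a tetrahedron with vertices in $\mathcal A$, and let $Q'$ be its projection. The differences of its vertices are invariant characters. So $|G|$ is at most six times its Euclidean volume, and
\[
 |G|\le2\area(Q')\max\varphi.
\]
Choose a maximum point $q$ of $\varphi$ which is a lattice point or a crossing of two lattice segments. By Lemma~\ref{lem:polygon}, we may assume that $Q=Q_0$ and that $7b-3a>60$ at $q$. The only lattice point of $Q_0$ satisfying this inequality is $(0,10)$, so $q=(0,10)$.

Thus $P$ has a vertical edge over $q$. Using the fourth monomial, we can complete this edge to a tetrahedron with $\area(Q')\le34$. Since $\sigma(\varphi)\ge\frac{16}{35}\max\varphi$, this gives $|G|<300V$.
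\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relative}]
Suppose $|G|>306V$. By Proposition~\ref{prop:general}, $F$ is a $(1,2)$-surface. Enlarge $G$ by the involution. Lemma~\ref{lem:four} gives $|N|>50$, so Lemma~\ref{lem:three} applies. Hence $X$ has the form \eqref{eq:extremal}, and $|G|=70n\le\frac{1225}4V$. The original group already contained the involution, since otherwise its order would be at most $\frac{1225}8V$.
\end{proof}

\section{Proof of the upper bounds and the equality case}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equality}]
We may assume $|G|>306.2\vol(X)$. Proposition~\ref{prop:fibration} and Lemma~\ref{lem:base} give a fibration over $\PP^1$ with $H$ cyclic. By \eqref{eq:compare}, $|G|>306V$. So $X$ has the form \eqref{eq:extremal}, and \eqref{eq:count} holds.

Both $L$ and $F$ are nef, so Siu's inequality gives
\[
 \vol(X)=\vol(L-2F)\ge V-6.
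\]
Therefore
\begin{equation}\label{eq:final}
 |G|=70n\le\frac{1225}4\bigl(\vol(X)+6\bigr)-70(\nu-n).
\end{equation}
This proves \eqref{eq:abelian}.

Suppose $\nu=n$. After rescaling $t$ and removing $70$-th powers, we have $h=(t^n-1)^i$, with $0<i<70$ and $70\mid in$. The group $G$ consists of all lifts of $H$ that commute with $N$. Hence $G\simeq\ZZ/70\times\ZZ/n$. Since $\gcd(n,70)>1$, it is not cyclic. So a cyclic group has $\nu\ge n+1$, and \eqref{eq:final} gives \eqref{eq:cyclic}.

Equality in either bound requires $V=8\nu/35$. All the nontrivial orders of $h$ are then congruent to $1$ modulo $70$. For \eqref{eq:abelian}, we have $\nu=n$, and so $h=t^n-1$ with $70\mid n$. For \eqref{eq:cyclic}, there is one further point, which is fixed by $H$. Placing it at infinity gives $h=t^n-1$ with $70\mid n+1$. The converse statements, and the assertion about the Noether line, follow from Example~\ref{ex:HL}.
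\end{proof}

\section{Examples}\label{sec:examples}

We use the simple fibrations $X(d,d_0)$ of Coughlan--Pignatelli \cite{CP23}, in the notation of \cite[Section~2.1]{HL}. For $d\ge3$ and $d_0\ge2$, they have $p_g=3d-2$ and $K^3=4d-6$.

\begin{example}[Hu--Liu {\cite[Examples~2.9 and~2.10]{HL}}]\label{ex:HL}
Let $r\ge2$, and let $n=70r$ or $n=70r-1$. The threefold
\[
 z^2=y^5+u^7+t^n-1
\]
is birational to a simple fibration $X(4r,r)$. So $p_g=12r-2$ and $K^3=16r-6$. The group $\ZZ/2\times\ZZ/5\times\ZZ/7\times\ZZ/n$ acts diagonally. For $n=70r$, its order is $4900r$, which attains \eqref{eq:abelian}. For $n=70r-1$, it is cyclic of order $4900r-70$, which attains \eqref{eq:cyclic}.
\end{example}

\begin{example}
For $r\ge1$, the threefold $z^2=y^5+u^8+t^{40r}-1$ is birational to a simple fibration $X(3r,2r)$ with a curve of $A_4$ singularities. It has $K^3=12r-6$ and a diagonal group of order $3200r$. Thus the ratio $|G|/K^3$ also accumulates at $800/3$, through fibrations whose general fiber differs from that of \eqref{eq:extremal}.
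\end{example}

\end{document}
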